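# Half-space KPZ equation from nonlinear SPDEs with general initial data and boundary parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-space Ginzburg–Landau interface studied by Yang converges to the half-space KPZ equation for every boundary parameter, with no absolute continuity or Hölder assumption on the initial profile. We need only polynomial bounds on its growth and its microscopic slopes, and we show that the slope bound cannot be dropped. For non-convex potentials we prove convergence, with a rate, from data of polynomially large relative entropy. The main tool is a comparison principle that holds up to negligible errors, although the dynamics are not monotone.

## 1. Introduction

The half-space KPZ equation describes an interface over $[0,\infty)$ that interacts with a wall at the origin. Formally it reads $\partial_th=\alpha\partial_X^2h+\alpha\lambda(\partial_Xh)^2+\sqrt2\,\xi$ with a Neumann condition, where $\xi$ is space-time white noise. Its solution is $h=\lambda^{-1}\log\mathcal Z$, where $\mathcal Z$ solves the stochastic heat equation (SHE)

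$$\partial_t\mathcal Z=\alpha\partial_X^2\mathcal Z+\sqrt2\lambda\mathcal Z\xi,\qquad \partial_X\mathcal Z_t(0)=A\mathcal Z_t(0).\tag{1.1}$$

Weak universality predicts that this equation arises from general local growth models. Yang [Y26b] recently proved this for a discretization, with mesh $1/N$, of

$$\partial_tj=\partial_XU'(\partial_Xj)+F(U'(\partial_Xj))+\sqrt2\,\xi .$$

His theorem has three restrictions.

1. The initial slopes must have density at most $N^{\gamma}$ with respect to an invariant measure, and the profile must satisfy Hölder moment bounds. This excludes all deterministic data, including the flat interface.
2. The model produces one value of $A$, which is always the critical one (Remark 2.7).
3. The potential $U$ must be uniformly convex.

Theorem 2.2 removes the first two restrictions. Theorem 2.3 removes the last two and allows relative entropy $N^\gamma$, where the density bound allows $\gamma\log N$. It contains the main theorem of [Y26b] and the extension to densities of stretched-exponential size proposed there. Both theorems are quantitative and use the same noise for the lattice model and its limit.

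One would like to assume nothing beyond convergence of the initial profile. Proposition 2.6 shows that this statement is false. We do not find the optimal slope bound, our growth exponent $\gamma$ is small, and for non-convex potentials we still need the entropy bound.

### 1.1. Technical aspects

The discretization of $F$ couples distant sites with coefficients of either sign, so it does not preserve order. This obstacle is pointed out in [Y26a], which leaves open whether the density assumption can be removed. We show that, after one unit of microscopic time, the kernel of the linearized dynamics is nonnegative up to distance $c\log N$ and negligible beyond. This gives comparison principles for heights and for slopes. We then trap a general interface between interfaces of small entropy.

### 1.2. Background

The half-space equation was derived from open ASEP in [CS18, P19], following [BG97]. Weak universality on the torus is due to [HQ18], and stationary Ginzburg–Landau models are treated in [DGP17]. Non-stationary ones are treated in [Y25] on the torus, with polynomially large entropy, and in [Y26a] on the line.

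Several ideas below are borrowed. Trapping a solution between nearly stationary ones is used for monotone models in [Y23, P21]. Second-order Boltzmann–Gibbs principles originate in [GJ14], and proofs without a spectral gap appear in [GJS17, H22]. Combining them with an exponential transform goes back to [FQ15, GP18]. From [Y26a, Y26b] we take the mesoscopic smoothing and the device of placing the exponential weight on one side of a local function. No theorem of those two papers is used.

## 2. Main results

### 2.1. Model

Put $\varepsilon=N^{-1/2}$. Fix $D\ge2$ and real $\beta_2\neq0,\beta_3,\dots,\beta_D$. Set $\bar\beta_2=\beta_2/3$ and $\bar\beta_d=\beta_d$ for $d\ge3$.

**Assumption 2.1.** The potential $U$ is smooth, $|U''|\le\Lambda$, and $\int\phi\, e^{-U(\phi)}d\phi=0$. Moreover $U=U_1+U_2$ with $U_1''\ge\Lambda^{-1}$ and $U_2$ bounded. We call $U$ *convex* if $U''\ge\Lambda^{-1}$.

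The system of length $L$ with boundary parameter $a$ has heights $j_x$, $0\le x\le L$, and slopes $\phi_x=\varepsilon^{-1}(j_x-j_{x-1})$. Put $u_x=U'(\phi_x)$ for $1\le x\le L$. At all other sites put $u_x=\upsilon:=a\varepsilon$, the *reservoir value*. The dynamics are

$$dj_x=\big[N^{3/2}(u_{x+1}-u_x)+NF_x\big]dt+\sqrt{2N}\,db_x,\qquad F_x=\sum_{d=2}^D\bar\beta_d\sum_{k=0}^d\prod_{i=1}^du_{x-k+i}.\tag{2.1}$$

Here $b_x(t)=\sqrt N\,\xi([0,t]\times[\frac xN,\frac{x+1}N))$, and initial data are independent of $\xi$. The case $L=\infty$ is defined as the almost sure limit $L\to\infty$ (Appendix A.2). The model of [Y26b] is $L=\infty$, $a=0$.

Let $\mathbb P^v$ be the product measure with marginals proportional to $e^{-U(\phi)+v\phi}$. Then $\mathbb P^\upsilon$ is invariant for the slopes. Define

$$\alpha=\frac1{\mathbb E^0\phi_1^2},\qquad\lambda=\alpha\beta_2,\qquad \mathscr R=\frac{\lambda^3}{12\alpha},\qquad A=\frac{\lambda a}{\alpha}-\frac{\lambda^2}{2\alpha}.\tag{2.2}$$

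We always take $L\ge N^3$. The profile $j_t(X)$ interpolates the values $j_{t,x}$ linearly at $X=x/N\le N^2$, and is constant for $X\ge N^2$. Put $Z_t=\exp(\lambda(j_t-\mathscr Rt))$.

Let $\mathcal P_{s,t}z$ be the solution of (1.1) at time $t$, started from $z$ at time $s$. Put $\mathcal H_t[g]=\lambda^{-1}\log\mathcal P_{0,t}e^{\lambda g}$. This map is increasing in $g$ and commutes with adding constants.

### 2.2. Precise statements of theorems

Fix $T>0$. "With high probability" (w.h.p.) means with probability tending to one, uniformly in $L$ and in the allowed data.

**Theorem 2.2.** *Let $U$ be convex, $a\in\mathbb R$ and $\kappa<\frac1{2D-2}$. There is $\gamma=\gamma(D,\kappa)>0$ with the following property. Let the initial heights at the sites $x\le N^3$ be deterministic, with*

$$\max_{1\le x\le N^3}|\phi_{0,x}|\le N^\kappa,\qquad |j_0(X)|\le N^\gamma(1+X).\tag{2.3}$$

*If $L>N^3$, sample the remaining slopes from $\mathbb P^\upsilon$. Define the Lipschitz envelopes*

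$$g^+(X)=\sup_{Y\ge0}\big(j_0(Y)-N^{2\gamma}|X-Y|\big),\qquad g^-(X)=\inf_{Y\ge0}\big(j_0(Y)+N^{2\gamma}|X-Y|\big).$$

*Then w.h.p., for all $t\le T$ and $X\le N^\gamma$,*

$$\mathcal H_t[g^-](X)-4N^{-\gamma}\le j_t(X)-\mathscr Rt\le\mathcal H_t[g^+](X)+4N^{-\gamma}.$$

If $j_0$ is $N^{2\gamma}$-Lipschitz, then $g^\pm=j_0$. The convention for $x>N^3$ concerns only macroscopic distances beyond $N^2$. For $L=\infty$ we assume that the limit defining the process exists, which is true for Lebesgue-almost every choice of the first $N^3$ slopes. For finite $L$ there is no exception.

**Theorem 2.3.** *Let $U$ satisfy Assumption 2.1. There is $\gamma_0=\gamma_0(D)>0$ with the following property. Suppose $|a|\le N^{\gamma_0}$, and the law of the initial slopes has relative entropy at most $N^{\gamma_0}$ with respect to $\mathbb P^\upsilon$. Then w.h.p.*

$$\sup_{t\le T,\ X\le N}\big|j_t(X)-\mathscr Rt-\mathcal H_t[j_0](X)\big|\le N^{-\gamma_0}.$$

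#### 2.2.1. Continuous initial data

**Corollary 2.4.** *Fix $a$. Assume the hypotheses of Theorem 2.3, or those of Theorem 2.2 with possibly random data satisfying (2.3) w.h.p. Suppose $Z_0\to z$ locally uniformly in probability, and $\sup_Xe^{-CX}Z_0(X)$ is tight for some $C$. Then $Z_t(X)\to\mathcal P_{0,t}z(X)$ locally uniformly in probability.*

The limit $z$ is any continuous nonnegative function of exponential growth; it may vanish. The tightness condition follows from the moment bounds assumed in [Y26b, Theorem 2.5], by Kolmogorov's criterion. A density $\mathfrak P$ has entropy at most $\log\mathbb E^0\mathfrak P^2$. Hence the corollary contains that theorem, and also covers $\mathbb E^0\mathfrak P^2\le\exp(N^{\gamma_0})$.

#### 2.2.2. Wedge initial data

**Corollary 2.5.** *In Theorem 2.2 take $j_0(X)=-\operatorname{sgn}(\lambda)M_NX$ for $X\le N^2$, where $M_N\to\infty$ and $M_N\le N^\gamma$. Then $|\lambda|M_NZ$ converges in probability, locally uniformly on $(0,T]\times[0,\infty)$, to the solution of (1.1) started from $\delta_0$.*

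#### 2.2.3. Necessity of a slope bound

**Proposition 2.6.** *Let $U(\phi)=\phi^2/2$, $D=4$, $\beta_4\ne0$, $a=0$ and $L=N^3$. There are deterministic data with $\|j_0\|_\infty\to0$, and times $t_N\to0$, such that $|j_{t_N}(1)|\to\infty$ in probability.*

**Remark 2.7.** Rescaling space by $\alpha/\lambda^2$ and time by $\alpha/(2\lambda^4)$ turns (1.1) into $\partial_t\mathcal Z=\frac12\partial_X^2\mathcal Z+\mathcal Z\xi$, with Robin parameter $a/\lambda-\frac12$. So $a=0$ gives the critical value $-\frac12$ for every $\beta_2$, and varying $\beta_2$ alone does not leave it. By [IMS22], the long-time fluctuations at the wall in Corollary 2.5 are GSE for $a/\lambda>0$, GOE for $a=0$, and Gaussian for $a/\lambda<0$.

### 2.3. Plan for the paper

Section 3 outlines the method, and Section 4 computes the drift of $Z$. Section 5 deduces Theorem 2.2 and the corollaries from Theorem 2.3 and two comparison results. Sections 6–8 prove Theorem 2.3. Section 9 proves the comparison results and Proposition 2.6.

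### 2.4. Notation

Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$ or $L$, and $N$ is always large. We fix a small $\delta=\delta(D)<1/(4D)$. We write $P\prec Q$, or $P=O_\prec(Q)$, if $|P|\lesssim N^{C\delta}Q$ with $C$ depending only on $D$. All proofs are for finite $L$. The estimates are uniform in $L$, so they pass to $L=\infty$.

## 3. Discussion of the methods

The drift of $Z$, tested against a function, equals that of (1.1) plus sums of local functions of the slopes. Repeated integration by parts writes those sums as explicit divergences. A Feynman–Kac inequality then bounds their time integrals outside an event of stretched-exponentially small probability, so an entropy cost $N^{\gamma_0}$ is affordable.

Over a short time step this gives a small *relative* error between $Z$ and the SHE. Relative errors add over successive steps because the SHE preserves positivity. This proves Theorem 2.3.

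For Theorem 2.2 we use two barriers on each side of the interface. The near barrier follows the initial profile closely and has small entropy. The far barrier is a steep stationary solution with a different reservoir. Each controls the interface at the end of the region where the other is used.

## 4. The main SDE

In Sections 4 and 6–8 we assume $|a|\le N^{\delta/2}$ and put $K_0=N^{3\delta}$.

Let $\mathcal A$ be the span of the products $g_1(\phi_1)\cdots g_D(\phi_D)$, where each $g_i$ is smooth and $g_i,g_i'$ grow at most polynomially. For $q\in\mathcal A$ put $q_x=q(\phi_{x+1},\dots,\phi_{x+D})$ and $\hat q(v)=\mathbb E^vq$.

A finite list $\mathcal Q\subset\mathcal A$ containing $\phi_1$ and $u_1$ is fixed in Section 7. The *good set* $\mathcal G$ consists of the configurations with $|\phi_x|\le N^\delta$ for $x\le L\wedge2N^3$ and

$$\Big|\sum_{x\in I}(q_x-\hat q(0))\Big|\le N^\delta|I|^{1/2}\tag{4.1}$$

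for all $q\in\mathcal Q$ and all intervals $I\subset[0,N^3-D]$ with $|I|\le N$. On $\mathcal G$,

$$\Big|\log\frac{Z(X)}{Z(Y)}\Big|\le CN^\delta\big(|X-Y|^{1/2}+|X-Y|\big)\le1+K_0|X-Y|.\tag{4.2}$$

Let $Y\le N^2-2$. Call a smooth $f$ on $[0,\infty)$ *admissible at $Y$* if it is supported in $|y-Y|\le1$ and $f^{(k)}(y)\prec e^{-K_0|y-Y|}$ for $k\le3$. Write $f_x=f(x/N)$. On $\mathcal G\cap\{Z(Y)\le1\}$, the weights $c_x=f^{(k)}_xZ_x$ with $k\le2$ satisfy

$$c_x\prec1,\qquad c_x-c_{x'}\prec N^{-1/4}\quad\text{for }|x-x'|\le\sqrt N.\tag{4.3}$$

Put $\langle f,Z\rangle=\varepsilon^2\sum_{x\ge0}f_xZ_x$ and $\mathsf I(f;q)=\sum_{x\ge0}f_xZ_xq_x$. By Itô's formula,

$$d\langle f,Z\rangle=\mathrm{Dr}(f)\,dt+\sqrt2\lambda\,\varepsilon\sum_xf_xZ_x\,db_x,\tag{4.4}$$

$$\mathrm{Dr}(f)=\sum_xf_xZ_x\big[\lambda\varepsilon^{-1}(u_{x+1}-u_x)+\lambda F_x+\lambda^2-\lambda\mathscr R\varepsilon^2\big].$$

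A *fluctuation term* is an expression $\varepsilon^{2-m}\mathsf I(f^{(k)};q)$ with $k\in\{0,1\}$, $m\in\{0,1,2\}$, $q\in\mathcal A$ and $\hat q(v)=O(v^{m+1})$.

**Proposition 4.1.** *Let $f$ be admissible at $Y$. On $\mathcal G\cap\{Z(Y)\le1\}$,*

$$\mathrm{Dr}(f)=\alpha\langle f'',Z\rangle+\alpha Z(0)\big(f'(0)-Af(0)\big)+O_\prec(\varepsilon)+\text{finitely many fluctuation terms},$$

*and the functions $q$ that occur do not depend on $f$ or $N$.*

*Proof.* Summation by parts gives

$$\sum_xf_xZ_x(u_{x+1}-u_x)=-\upsilon f(0)Z(0)-\sum_xu_{x+1}(f_{x+1}Z_{x+1}-f_xZ_x).$$

Let $P_d=u_1\cdots u_d$ and $s_k=\phi_1+\dots+\phi_k$. In the terms coming from $F_x$, change the summation variable to $x-k$. Only $O(1)$ monomials reach outside the lattice. Each contains a factor $\upsilon$, so they contribute $O_\prec(\varepsilon)$.

Now expand $Z_{x+k}=Z_xe^{\lambda\varepsilon(s_k)_x}$ and $f_{x+k}$ in powers of $\varepsilon$. Remainders of order $\varepsilon^3$ sum to $O_\prec(\varepsilon)$. We obtain

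$$\mathrm{Dr}(f)=-\lambda af(0)Z(0)+\mathsf I(f;Q_0)+\varepsilon\mathsf I(f;Q_1)+\varepsilon^2\mathsf I(f;Q_2)-\lambda\varepsilon\mathsf I(f';u_1)+\varepsilon^2\mathsf I(f';Q_3)+O_\prec(\varepsilon).$$

Here, with $\sum'=\sum_d\bar\beta_d\sum_{k=0}^d$,

$$\begin{aligned}Q_0&=\lambda\textstyle\sum'P_d-\lambda^2(u_1\phi_1-1),& Q_1&=\lambda^2\textstyle\sum'P_ds_k-\frac12\lambda^3u_1\phi_1^2,\\ Q_2&=\tfrac12\lambda^3\textstyle\sum'P_ds_k^2-\frac16\lambda^4u_1\phi_1^3-\lambda\mathscr R,& Q_3&=\lambda\textstyle\sum'kP_d-\lambda^2u_1\phi_1.\end{aligned}$$

We have $\mathbb E^v[u_ig]=v\mathbb E^vg+\mathbb E^v\partial_ig$ and $\mathbb E^v\phi_1=v/\alpha+O(v^2)$. With $\beta_2=\lambda/\alpha$, these give

$$\begin{aligned}\hat Q_0(v)&=(\lambda\beta_2-\lambda^2/\alpha)v^2+O(v^3)=O(v^3),\\ \hat Q_1(v)&=\big(\lambda^2\beta_2-\tfrac{3\lambda^3}{2\alpha}\big)v+O(v^2)=-\tfrac{\lambda^3}{2\alpha}v+O(v^2),\\ \hat Q_2(0)&=\tfrac{\lambda^3\beta_2}3-\tfrac{\lambda^4}{2\alpha}-\lambda\mathscr R=-\tfrac{\lambda^4}{4\alpha},\qquad\hat Q_3(0)=-\lambda^2.\end{aligned}$$

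Write $\approx$ for equality up to fluctuation terms and $O_\prec(\varepsilon)$, and put $J(f)=\lambda\varepsilon\mathsf I(f;\phi_1)$. Then

$$\mathrm{Dr}(f)\approx-\lambda af(0)Z(0)-\tfrac{\lambda^2}2J(f)-\alpha J(f')-\tfrac{\lambda^4}{4\alpha}\langle f,Z\rangle-\lambda^2\langle f',Z\rangle.$$

Expanding $Z_{x+1}-Z_x$ and summing by parts once more gives

$$J(f)\approx\sum_xf_x(Z_{x+1}-Z_x)-\tfrac{\lambda^2}2\varepsilon^2\mathsf I(f;\phi_1^2)\approx-f(0)Z(0)-\langle f',Z\rangle-\tfrac{\lambda^2}{2\alpha}\langle f,Z\rangle,$$

and likewise for $f'$. Substitute these. The coefficients of $\langle f,Z\rangle$ and $\langle f',Z\rangle$ cancel, and the coefficient of $f(0)Z(0)$ is $\lambda^2/2-\lambda a=-\alpha A$. ∎

## 5. Comparison and barriers

In this section $U$ is convex. Increasing $\kappa$ if necessary, assume $\kappa>\delta$. The next two results are proved in Section 9.

**Proposition 5.1.** *Under the hypotheses of Theorem 2.2, w.h.p. $|\phi_{t,x}|\lesssim N^\kappa$ for all $t\le T$ and $x\le L\wedge N^7$.*

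**Proposition 5.2.** *Let $j,j'$ be systems with the same noise, whose reservoir values and slopes at sites $x\le N^3+D$ are $O(N^\kappa)$ on $[0,T]$. Suppose $\Delta=j'-j$ satisfies $|\Delta_{0,x}|\le N^4$ for $x\le N^3$. Then $|\partial_t\Delta_{t,x}|\lesssim N^{3/2+\kappa}$ for those $x$. Moreover, for $N^{-2}\le t\le T$ and $N\le x\le N^3-N$,*

$$\Delta_{t,x}\ge\min_{|y-x|\le\log N}\Delta_{t-N^{-2},y}-N^{-10}.$$

*If the two reservoir values agree, this also holds for $0\le x<N$.*

*Proof of Theorem 2.2.* Choose $\gamma<\min(\gamma_0/11,\frac12-\kappa)$, and put

$$\rho=N^{-\gamma},\qquad K=N^{2\gamma},\qquad B=N^{6\gamma}.$$

The envelopes are $K$-Lipschitz and satisfy $|g^\pm(X)|\le N^\gamma(1+X)$. All barriers below have length $N^3$ and are driven by $\xi$.

*Step 1: near barriers.* Let $G^\pm(X)=g^\pm(X)\pm4K(X-B)_+$. Take fresh slopes $\phi^\circ\sim\mathbb P^\upsilon$, with mean $m=O(\varepsilon)$. With $\theta=N^{3\gamma-1}$, define

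$$e_0=0,\qquad e_x=(1-\theta)e_{x-1}+\varepsilon(\phi^\circ_x-m).$$

Set $j^\pm_{0,x}=G^\pm(x/N)\pm2\rho+e_x$ for $x\le\lceil3BN\rceil$, and use the slopes $\phi_x^\circ$ beyond. Let $j^\pm$ evolve with parameter $a$.

Each $e_x$ is sub-Gaussian with variance proxy $O(\varepsilon^2/\theta)=O(N^{-3\gamma})$. Hence w.h.p.

$$|j_0^\pm-G^\pm\mp2\rho|\le\rho\quad\text{on }[0,3B].\tag{5.1}$$

Also w.h.p. $|j_0^\pm(X)-j_0^\pm(3B)|\le N^\gamma(1+X-3B)$ for $X\ge3B$.

The $x$-th initial slope of $j^\pm$ equals $\phi^\circ_x+d_x$, where $d_x$ is determined by the earlier slopes. We have $\mathbb Ed_x^2\lesssim(K^2+N^{3\gamma})/N$ for $x\le\lceil3BN\rceil$, and $d_x=0$ otherwise. Translating one marginal of $\mathbb P^\upsilon$ by $d$ costs entropy $\mathbb E^\upsilon[U(\phi+d)-U(\phi)]-\upsilon d\le\Lambda d^2/2$. By the chain rule, the total entropy is $O(BK^2)\le N^{\gamma_0}$. So Theorem 2.3 applies to $j^\pm$.

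W.h.p. $j_0^\pm$ lies between the two $5K$-Lipschitz functions obtained by adding $\pm2N^\gamma(1+(X-3B)_+)$ to $G^\pm(X\wedge3B)$. Lemma A.1(i) and (iii), with $\sigma=\gamma$, therefore give w.h.p.

$$|j_t^\pm(X)-G^\pm(X)|\le B\qquad(t\le T,\ X\le3B).\tag{5.2}$$

*Step 2: far barriers.* Let $\bar j^\pm$ have stationary slopes of mean $\pm K\varepsilon$, with $\bar j_0^\pm(0)=0$. Their boundary parameters are $O(K)$, since $\frac d{dv}\mathbb E^v\phi_1\in[\Lambda^{-1},\Lambda]$. W.h.p. $|\bar j_0^\pm(X)\mp KX|\le N^\gamma(1+X)$ for $X\le N^2$. Theorem 2.3 and Lemma A.1 give w.h.p.

$$|\bar j_t^\pm(X)\mp KX|\le N^\gamma(1+X)+B\qquad(t\le T,\ X\le N).\tag{5.3}$$

By Propositions 5.1 and 7.1(a), w.h.p. Proposition 5.2 applies to $j$ paired with each barrier.

*Step 3: gluing.* By (5.2) and (5.3), for all $t\le T$,

$$j_t^+\le\bar j_t^++3B\ \text{ on }[0,1],\qquad \bar j_t^++3B\le j_t^+\ \text{ on }[2B,2B+1].\tag{5.4}$$

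On $[N^2-1,N^2]$ we have $\bar j_0^+-j_0\ge N^2$. This difference changes at rate $O(N^{3/2+\kappa})=o(N^2)$, so $j_t\le\bar j_t^+$ there for all $t\le T$.

We claim that for $t\le T$ with $kN^{-2}\le t\le(k+1)N^{-2}$, at lattice points,

$$j_t\le j_t^++kN^{-10}\ \text{ on }[0,2B],\qquad j_t\le\bar j_t^++3B+kN^{-10}\ \text{ on }[1,N^2].$$

At time zero both inequalities hold with margin $\rho$. In time $N^{-2}$ the differences change by $O(N^{\kappa-1/2})=o(\rho)$, which proves the claim for $k=0$.

Assume the claim for $k$. By (5.4), the first inequality extends to $[0,2B+1]$ and the second to $[0,N^2]$. Proposition 5.2 then gives the first for $k+1$, and the second for $k+1$ on $[1,N^2-1]$. The interval $[N^2-1,N^2]$ was treated above. This proves the claim.

The lower barriers are handled in the same way. Thus $j_t^--N^{-7}\le j_t\le j_t^++N^{-7}$ on $[0,B]$.

*Step 4: removing the modification.* Let $\tilde g^\pm$ equal $g^\pm$ on $[0,B]$ and $j_0^\pm$ on $(B,\infty)$. By (5.1), $|\mathcal H_t[j_0^\pm]-\mathcal H_t[\tilde g^\pm]|\le3\rho$. Both $|g^\pm|$ and $|\tilde g^\pm|$ are at most $6KX$ for $X>B$, so

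$$|e^{\lambda\tilde g^\pm(X)}-e^{\lambda g^\pm(X)}|\le e^{|\lambda|(12KX-6KB)}\qquad(X\ge0).$$

By Lemma A.1(i), w.h.p. the SHE started from the right side is at most $e^{-5|\lambda|KB}$ for $X\le N^\gamma$. By Lemma A.1(iii), $\mathcal P_{0,t}e^{\lambda g^\pm}\ge e^{-2|\lambda|B}$ there. Hence $\mathcal H_t[\tilde g^\pm]=\mathcal H_t[g^\pm]+o(\rho)$ there. Theorem 2.3 for $j^\pm$ and Step 3 finish the proof. ∎

*Proof of Corollaries 2.4 and 2.5.* By (2.3), the extrema defining $g^\pm(X)$ are attained at points $Y$ with $|Y-X|\le3N^{-\gamma}(1+X)$. So in Corollary 2.4 the functions $e^{\lambda g^\pm}$ have the same limit as $Z_0$, and a tight exponential bound.

If $z_N$ is $Z_0$ or $e^{\lambda g^\pm}$, then $\omega_N=\sup_Xe^{-C'X}|z_N-z|\to0$ in probability for large $C'$. Positivity gives $|\mathcal P_{0,t}z_N-\mathcal P_{0,t}z|\le\omega_N\mathcal P_{0,t}e^{C'\cdot}$. Now apply the two theorems, conditioning on the data in the case of Theorem 2.2.

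In Corollary 2.5 we have $g^\pm=j_0$. Up to a constant of size $o(1)$, the function $|\lambda|M_Ne^{\lambda j_0}$ is the exponential density of rate $|\lambda|M_N$. The claim follows from Theorem 2.2 and the continuity property recalled in Appendix A.1. ∎

## 6. Stochastic estimates I: preliminary estimates

**Lemma 6.1.** *Start the slopes from $\mathbb P^\upsilon$.*

*(a) For some $\delta'=\delta'(D)\in(0,1/100)$, with probability at least $1-\exp(-N^{\delta'})$ we have $\phi_t\in\mathcal G$ for all $t\le T$.*

*(b) Suppose $|\upsilon|\le1$, or that $U$ is convex and $|\upsilon|\le N$. Then, for each $x$,*

$$\mathbb P\Big(\sup_{t\le T}|\phi_{t,x}-\mathbb E^\upsilon\phi_1|>(\log(N+x))^C\Big)\lesssim(N+x)^{-12}.$$

*Proof.* Let $\Psi$ be $\phi_x-\mathbb E^\upsilon\phi_1$ or, for (a), $|I|^{-1/2}\sum_{x\in I}(q_x-\hat q(\upsilon))$. The centered marginals are uniformly sub-Gaussian. Split the sum into $D$ sums of independent variables. The Marcinkiewicz–Zygmund inequality gives $\|\Psi\|_p\le(Cp)^{C_D}$.

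Divide $[0,T]$ into cells of length $N^{-10D}$. By (2.1), stationarity and Minkowski's inequality, the oscillation of $\Psi$ on a cell obeys a bound of the same form. Therefore

$$\Big\|\sup_{t\le T}|\Psi|\Big\|_p\le(Cp)^{C_D}(CN^{10D})^{1/p}.$$

For (b), use Markov's inequality with $p$ a large multiple of $\log(N+x)$. For (a), take $p=N^{2\delta'}$ and use a union bound. Changing the centering to $\hat q(0)$ costs $O(|I||\upsilon|)=O(N^{\delta/2}|I|^{1/2})$. ∎

## 7. Stochastic estimates II: Boltzmann–Gibbs estimates

Put $\tau=N^{-7\delta}$, $\eta=N^{-60\delta}$ and $\gamma_0=\frac12\min(\delta,\delta')$. Let $p_t$ be the Robin heat kernel of (1.1). Fix a smooth $\chi$ equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $s\le r\le t\le s+\tau$ and $Y\le N^2-2$ put

$$f_r(y)=\chi(y-Y)\,p_{t+\eta-r}(Y,y),\qquad \mathrm{Res}_{s,t}(Y)=\int_s^t\big(\langle\partial_rf_r,Z_r\rangle+\mathrm{Dr}(f_r)\big)dr.$$

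By (A.1), each $f_r$ is admissible at $Y$.

**Proposition 7.1.** *Under the hypotheses of Theorem 2.3, the following event $\Omega$ holds w.h.p.*

*(a) $\phi_t\in\mathcal G$ for all $t\le T$.*

*(b) $|b_x(t)-b_x(t')|\le N|t-t'|^{1/3}$ for $x\le N^3$ and $t,t'\le T$.*

*(c) For all $s\in\tau\mathbb N$, $t\in[s,s+\tau]\cap[0,T]$ and $Y\le N^2-2$,*

$$|\mathrm{Res}_{s,t}(Y)|\le N^{-1/100}\sup_{r\in[s,t]}Z_r(Y).$$

We need three lemmas. Let $\mu=dj_0\otimes\mathbb P^\upsilon$, a $\sigma$-finite measure on height configurations. For $z\ge1$ put $\mathfrak D_z=\varepsilon\partial_{j_z}$. Its adjoint in $L^2(\mu)$ is $\mathfrak D_z^*=-\mathfrak D_z+u_z-u_{z+1}$.

**Lemma 7.2.** *If $q\in\mathcal A$ and $\hat q(0)=0$, there are $G_1,\dots,G_D\in\mathcal A$ with $q=\sum_i(u_iG_i-\partial_iG_i)$. The function $\mathsf Sq=\sum_iG_i$ satisfies $\hat q(v)=v\,\widehat{\mathsf Sq}(v)$.*

*Proof.* For a one-site function $g$ of mean zero, put $G(\phi)=e^{U(\phi)}\int_\phi^\infty ge^{-U}$. Then $U'G-G'=g$. By Assumption 2.1, $G$ and $G'$ grow polynomially; for negative $\phi$, use the equal integral $-\int_{-\infty}^\phi$.

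For a product, write

$$\prod_ig_i-\prod_i\mathbb E^0g_i=\sum_ig_1\cdots g_{i-1}(g_i-\mathbb E^0g_i)\prod_{l>i}\mathbb E^0g_l,$$

and apply the one-site construction to each term. The last assertion is integration by parts under $\mathbb P^v$. ∎

If $\hat q(v)=O(v^{m+1})$, then $q,\mathsf Sq,\dots,\mathsf S^mq$ all have mean zero under $\mathbb P^0$. Let $\mathcal Q$ consist of $\phi_1$, $u_1$, and these functions for the fluctuation terms of Proposition 4.1.

**Lemma 7.3.** *For each of those fluctuation terms $V$ there are smooth functions $W_z(j)$ such that, on $\mathcal G\cap\{Z(Y)\le1\}$,*

$$V=\sum_z\mathfrak D_z^*W_z+O_\prec(N^{-1/14}),\qquad N^{-2}\sum_zW_z^2\prec N^{-1/14}.$$

*Proof.* Write $V=\varepsilon^{2-m}\sum_xc_xq_x$, with $c_x$ as in (4.3). Cut an interval $I$ into pieces of length at most $\sqrt N$, and freeze $c_x$ on each. By (4.1) and (4.3), every $\tilde q\in\mathcal Q$ of mean zero satisfies

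$$\sum_{x\in I}c_x\tilde q_x\prec|I|N^{-1/4}+N^{1/4}.\tag{7.1}$$

This settles $m=0$ with $W=0$.

Let $m\in\{1,2\}$ and $\ell=\lfloor N^{5/7}\rfloor$. Let $\bar u_x^{(n)}$ be the average of $u_{x+y}$ over the block $D+(n-1)\ell<y\le D+n\ell$. On $\mathcal G$ we have $\bar u_x^{(n)}\prec\ell^{-1/2}$. Put $c_x^{(n)}=c_x\bar u_x^{(1)}\cdots\bar u_x^{(n-1)}$. Then

$$\sum_xc_xq_x=\sum_{n=1}^{m+1}\sum_xc_x^{(n)}\big[(\mathsf S^{n-1}q)_x-(\mathsf S^nq)_x\bar u_x^{(n)}\big]+\sum_xc_x^{(m+2)}(\mathsf S^{m+1}q)_x.\tag{7.2}$$

The last sum, multiplied by $\varepsilon^{2-m}$, is $\prec N\ell^{-3/2}\asymp N^{-1/14}$ for $m=2$. It is $\prec N^{1/2}\ell^{-1}$ for $m=1$.

Fix $n$, and let $G_i$ be given by Lemma 7.2 for $\mathsf S^{n-1}q$. For $y$ in the $n$-th block, the derivative $\sum_{z=x+i}^{x+y-1}\mathfrak D_z$ raises $\phi_{x+i}$ and lowers $\phi_{x+y}$. It leaves $j_x$ and all other slopes fixed, so it annihilates $c_x^{(n)}$. Consequently

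$$\sum_{z=x+i}^{x+y-1}\mathfrak D_z^*\big(c_x^{(n)}(G_i)_x\big)=c_x^{(n)}\big[(u_iG_i-\partial_iG_i)_x-u_{x+y}(G_i)_x\big].$$

Average over $y$, and sum over $i$ and $x$. The $n$-th term of (7.2) becomes $\sum_z\mathfrak D_z^*W_z^{(n)}$, where

$$W_z^{(n)}=\sum_xc_x^{(n)}\sum_i\theta_{z-x,i}(G_i)_x.$$

Here $\theta_{w,i}$ is the fraction of $y$ in the block with $i\le w<y$. Only $O(N)$ values of $z$ occur, and $W_z^{(n)}\prec\ell^{1-(n-1)/2}$.

For $m=2$ and $n\ge2$, this gives $N^{-2}\sum_z(W_z^{(n)})^2\prec\ell/N$. For $m=1$, including the factor $\varepsilon$, it gives $\ell^2/N^2$.

It remains to treat $m=2$, $n=1$. For $w\ge D$, the weight $\theta_{w,i}$ does not depend on $i$ and is monotone in $w$. Also $\sum_iG_i=\mathsf Sq$ has mean zero. Abel summation and (7.1) give $W_z^{(1)}\prec\ell N^{-1/4}$. The resulting bound is $\ell^2N^{-3/2}\asymp N^{-1/14}$. ∎

**Lemma 7.4.** *Start from stationary slopes and an independent $j_0(0)$ uniform on $[0,1]$. Let $W_z(r,j)$ be smooth in $j$ and piecewise smooth in $r$. For all $\theta\in\mathbb R$,*

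$$\mathbb E\Big[\mathbf 1_{|j_t(0)|\le N^3}\exp\int_0^t\Big(\theta\sum_z\mathfrak D_z^*W_z-\theta^2N^{-2}\sum_zW_z^2\Big)dr\Big]\le2N^{3/2}.$$

*Proof.* Call the integrand $\mathcal V$, and let $\mathcal L$ be the generator. For compactly supported $\psi$, Appendix A.2 gives $\int\psi\mathcal L\psi\,d\mu\le-N^2\sum_z\int(\mathfrak D_z\psi)^2d\mu$. On the other hand,

$$\theta\int\psi^2\,\mathfrak D_z^*W_z\,d\mu=2\theta\int\psi W_z\mathfrak D_z\psi\,d\mu\le\int\big[N^2(\mathfrak D_z\psi)^2+\theta^2N^{-2}W_z^2\psi^2\big]d\mu.$$

So $\int\psi(\mathcal L+\mathcal V)\psi\,d\mu\le0$. The Feynman–Kac evolution killed on leaving a large ball is therefore a contraction on $L^2(\mu)$. The initial density has norm $1$, and the terminal indicator has norm at most $2N^{3/2}$. Let the radius tend to infinity. ∎

*Proof of Proposition 7.1.* The event $\Omega$ is invariant under adding a constant to $j$. We first use the initial law of Lemma 7.4. Parts (a) and (b) fail with probability $O(\exp(-N^{\delta'}))$. When they hold, $|j_t(0)|\le N^2$.

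Fix $s,t,Y$ and an integer $|h|\le N^3$. Apply Proposition 4.1 and Lemma 7.3 to $e^{-h}Z$ and $f_r$. The kernel $p$ solves the heat equation with the Robin condition. So the deterministic terms of Proposition 4.1 cancel against $\partial_rf_r$, apart from cutoff errors, which are $O(N^{-10})$ by (A.1).

Apply Lemma 7.4 with $\theta=\pm N^{1/28}$ and with $W=0$ before time $s$. Outside an event of probability $O(N^{3/2}\exp(-N^{1/56}))$, the conditions (a), (b) and $\sup_{[s,t]}Z(Y)\le e^h$ imply

$$e^{-h}\mathrm{Res}_{s,t}(Y)\prec N^{1/28-1/14}+N^{1/56-1/28}\lesssim N^{-1/56}.$$

Take a union bound over $h$, $s$, and $(t,Y)$ in a grid of mesh $N^{-10}$. Under (a) and (b), the residual is Lipschitz in $(t,Y)$, with constant at most $N^3$ times the local supremum of $Z$. Choosing $h=\lceil\log\sup_{[s,t]}Z(Y)\rceil$ gives (c), provided $\delta$ is small.

Thus $\Omega^c$ has probability $O(\exp(-N^{\delta'}))$ in equilibrium. Changing the initial law costs the same entropy on path space. By the entropy inequality, $\Omega^c$ has probability $O(N^{\gamma_0-\delta'})$ for the data of Theorem 2.3. ∎

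## 8. Proof of Theorem 2.3

Normalize $j_0(0)=0$. On $\Omega$ we have $|\log Z_t(X)|\le B_0:=N^{2+2\delta}$. Also, $\log Z$ changes by at most $N^{-1}$ over distances $N^{-10}$ in time or space.

**Lemma 8.1.** *W.h.p., for all $s\in\tau\mathbb N$, $t\in[s,s+\tau]\cap[0,T]$ and $X\le N^2-3$,*

$$Z_t(X)=(1+O(N^{-13\delta}))\,\mathcal P_{s,t}Z_s(X).$$

*Proof.* Fix $s$ and $X$. Condition on the past at time $s$, and assume $\phi_s\in\mathcal G$. Put $\mathcal Y_t=\mathcal P_{s,t}Z_s$ and $w(Y)=e^{K_0|Y-X|}$.

Let $\vartheta$ be the first time after $s$ at which (a) or (c) of Proposition 7.1 fails, or $Z_t(X)>10Z_s(X)$. By (4.2) and (A.2),

$$Z_t(Y)\lesssim Z_s(X)w(Y)\quad(t\le\vartheta),\qquad\|\mathcal Y_t(Y)\|_p\lesssim Z_s(X)w(Y).\tag{8.1}$$

Let $|Y-X|\le1$ and $t\le\vartheta$. Integrate (4.4) with the test function $f_r$, and make three replacements.

- By (4.2) and (A.1), $\langle f_t,Z_t\rangle=Z_t(Y)(1+O(N^\delta\eta^{1/4}))$.
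- Likewise, $\langle f_s,Z_s\rangle=p_{t-s}Z_s(Y)+O(N^\delta\eta^{1/4})Z_s(Y)$.
- In the stochastic integral, replace the lattice values of $f_rZ_r$ by $p_{t-r}(Y,y)Z_r(y)$. The error has $L^p$ norm $O(\eta^{1/4})Z_s(X)w(Y)$.

The last item follows from the Burkholder–Davis–Gundy inequality, (4.2), (8.1) and

$$\int_0^\tau\!\!\int|p_{r+\eta}(Y,y)-p_r(Y,y)|^2e^{2K_0|y-Y|}\,dy\,dr\lesssim\eta^{1/2}.$$

To see this bound, estimate the two kernels separately for $r\le\eta$, and use the time derivative for $r>\eta$.

Since $N^\delta\eta^{1/4}=N^{-14\delta}$, Proposition 7.1(c) now gives, for $t\le\vartheta$,

$$Z_t(Y)=p_{t-s}Z_s(Y)+\sqrt2\lambda\int_s^t\!\!\int p_{t-r}(Y,y)Z_r(y)\,\xi(dr\,dy)+e_t(Y),$$

where $\|\mathbf 1_{t\le\vartheta}\,e_t(Y)\|_p\lesssim N^{-14\delta}Z_s(X)w(Y)$. Define

$$E=\sup_{t\le s+\tau,\ Y\ge0}\frac{\|\mathbf 1_{t\le\vartheta}(Z_t(Y)-\mathcal Y_t(Y))\|_p}{Z_s(X)w(Y)^2}.$$

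By (8.1), $E$ is finite, and points with $|Y-X|>1$ contribute $O(e^{-K_0})$. At the other points subtract the mild equation for $\mathcal Y$. Since $K_0^2\tau\le1$, we get $E\lesssim N^{-14\delta}+\tau^{1/4}E$. Hence $E\lesssim_pN^{-14\delta}$ for every $p$.

Take a union bound over $s$, and over $t-s$ and $X$ in a grid of mesh $N^{-10}$. W.h.p. $|Z_t(X)-\mathcal Y_t(X)|\le N^{-13\delta}Z_s(X)$ at all grid points with $t\le\vartheta$.

By (4.2), $\log Z_s$ lies between a $K_0$-Lipschitz function and that function minus $1$. So Lemma A.1(ii) gives $\mathcal Y_t/Z_s\in[\frac1{2e},2e]$ on $[0,N^2]$. On $\Omega$ it follows that $Z_t(X)$ cannot reach $10Z_s(X)$, so the stopping time is never triggered. The estimate extends off the grid by the continuity of $Z$ noted above, and that of $\mathcal Y$ given by (A.1), (A.3) and Kolmogorov's criterion. ∎

*Proof of Theorem 2.3.* Let $\mathcal Z_t=\mathcal P_{0,t}Z_0$ and $z_*(X)=\exp(2B_0+N(X-N^2+3))$. By Lemma A.1(i), w.h.p. both $Z_t$ and $\mathcal Z_t$ are at most $z_*$ for $X>N^2-3$. Put

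$$\mathcal E_t=\sum_{i:\ i\tau\le t}\mathcal P_{i\tau,t}z_*,\qquad\rho'=CN^{-13\delta}.$$

Lemma 8.1, linearity and positivity give, by induction on $k$,

$$(1-\rho')^k(\mathcal Z_{k\tau}-\mathcal E_{k\tau})\le Z_{k\tau}\le(1+\rho')^k(\mathcal Z_{k\tau}+\mathcal E_{k\tau})\quad\text{on }[0,\infty).$$

For $X>N^2-3$ these inequalities follow from the newest term $z_*$ in $\mathcal E_{k\tau}$. One further partial step covers all $t\le T$ and $X\le N$.

Lemma A.1(i), with $K=N$, gives $\mathcal E_t(X)\le e^{-N^3/2}$ for $X\le N$. Meanwhile $Z_t\ge e^{-B_0}$. There are $O(N^{7\delta})$ steps, so $|\log(Z_t/\mathcal Z_t)|\lesssim N^{-6\delta}$ for $X\le N$. ∎

## 9. Proofs of the comparison results

**Lemma 9.1.** *Let $\mathsf A_t,\mathsf B_t$, $0\le t\le1$, be continuous matrices indexed by a finite integer interval. Assume:*

- *$\mathsf A$ is tridiagonal, with diagonal entries in $[-2\Lambda,0]$ and neighboring entries in $[\Lambda^{-1},4\Lambda]$;*
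- *$\mathsf B_{xy}=0$ for $|x-y|>D$, and $|\mathsf B_{xy}|\le N^{-c}$ for a fixed $c>0$.*

*We also allow the rows at the two endpoints to vanish in both matrices. Let $\mathsf P$ be the time-one propagator of $\dot g=(\mathsf A+\mathsf B)g$. There is $c_0\in(0,1)$ such that, with $n=\lfloor c_0\log N\rfloor$,*

$$\mathsf P_{xy}\ge0\ \text{ for }|x-y|\le n,\qquad\max_x\sum_{|y-x|>n}|\mathsf P_{xy}|\le N^{-100}.$$

*The second bound also holds for propagators over subintervals of $[0,1]$.*

*Proof.* The norm $\|\mathsf M\|_r=\max_x\sum_yr^{|x-y|}|\mathsf M_{xy}|$ is submultiplicative for $r\ge1$. We have $\|\mathsf A\|_r\le Cr$ and $\|\mathsf B\|_r\le CN^{-c}r^D$. Let $\mathsf P^0$ be the propagator of $\mathsf A$. For $1\le r\le\log N$, Duhamel's formula gives

$$\|\mathsf P\|_r\le e^{Cr},\qquad\|\mathsf P-\mathsf P^0\|_r\le CN^{-c}r^De^{Cr}.$$

Taking $r=n$ bounds the tail by $(e^C/n)^n\le N^{-100}$.

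Now let $m=|x-y|\le n$ and $r=m\vee1$. Then $|\mathsf P_{xy}-\mathsf P^0_{xy}|\le N^{-c}C^{m+1}r^{-m}$. The matrix $\mathsf A+2\Lambda\,\mathrm{Id}$ has nonnegative entries. If row $x$ does not vanish, the straight path from $x$ to $y$ in its Dyson series gives

$$\mathsf P^0_{xy}\ge e^{-2\Lambda}\Lambda^{-m}/m!\ge e^{-2\Lambda}\Lambda^{-m}r^{-m}.$$

For small $c_0$, this exceeds the error. If row $x$ vanishes, then $\mathsf P_{xy}=\mathbf 1_{x=y}$. ∎

*Proof of Proposition 5.2.* The noise cancels in $\Delta$. Since $NN^{\kappa D}\le N^{3/2+\kappa}$, the bound on $\partial_t\Delta$ follows from (2.1).

By the fundamental theorem of calculus, $u'_x-u_x=c_x(\phi'_x-\phi_x)$ with $c_x\in[\Lambda^{-1},\Lambda]$. Likewise $F'_x-F_x=\sum_y\pi_{xy}(u'_y-u_y)$, where $x-D<y\le x+D$ and $|\pi_{xy}|\lesssim N^{\kappa(D-1)}$. Thus, on $[0,N^3]$,

$$N^{-2}\dot\Delta_x=c_{x+1}(\Delta_{x+1}-\Delta_x)-c_x(\Delta_x-\Delta_{x-1})+\varepsilon\sum_y\pi_{xy}c_y(\Delta_y-\Delta_{y-1})+r_x.\tag{9.1}$$

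Terms involving slopes outside $[1,N^3]$ are omitted from the displayed sums and placed in $r_x$. This remainder is $O(1)$ and supported within $D$ sites of the endpoints. It vanishes at the left end if the reservoirs agree.

The homogeneous part satisfies Lemma 9.1, because $\kappa(D-1)<\frac12$. Its row sums are zero, so those of $\mathsf P$ are one. Apply Duhamel's formula on $[t-N^{-2},t]$. The entries within distance $n$ of $x$ are nonnegative. The other entries and the remainder contribute $O(N^{-90})$. ∎

This argument has a consequence that we use next. For the homogeneous equation (9.1) on any interval, each unit-step propagator has $\ell^\infty$ norm at most $1+2N^{-100}$. Hence

$$\text{any product of }O(N^2)\text{ unit-step propagators has }\ell^\infty\text{ norm at most }2.\tag{9.2}$$

*Proof of Proposition 5.1.* Put $M=N^\kappa$ and $L_1=L\wedge N^7$, and let $C_*$ be a large constant. W.h.p. all initial slopes at sites up to $L_1$ are at most $M$ in absolute value.

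If $L>N^7$, let $\phi^\circ$ be a stationary system of length $L$ with the same reservoir and noise, and with the same initial slopes at sites $x>N^3$. Let $\vartheta\le T$ be the first time at which $|\phi_x|=C_*M$ for some $x\le L_1$, or $|\phi_x-\phi^\circ_x|=1$ for some $x>L_1$. We work on the event that all stationary systems used below obey the bound of Lemma 6.1(b).

*Step 1: sites beyond $L_1$.* Suppose $L>N^7$, and put $\zeta=\phi-\phi^\circ$. For $t\le\vartheta$ and $x\ge N^6$,

$$|\dot\zeta_x|\le CN^2(\log(N+x))^C\max_{|y-x|\le D}|\zeta_y|\le\tfrac14\sqrt x\max_{|y-x|\le D}|\zeta_y|.$$

Consider

$$w_t(x)=2C_*M\exp\big((T+1)N^3-(T+1-t)\sqrt x\big).$$

It dominates $|\zeta_x|$ for $x<N^6$, and also at time zero. For $x\ge N^6$ it satisfies $\dot w(x)=\sqrt x\,w(x)$, and $w(y)\le2w(x)$ for $|y-x|\le D$. So $|\zeta_x|$ can never reach $w_t(x)$.

In particular $|\zeta_x|<\frac12$ for $x>N^7$. Thus the second stopping condition is not triggered. For every $L$, the values $u_y$ within $D$ sites outside $[1,L_1]$ satisfy $|u_y|\le M$ up to time $\vartheta$.

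*Step 2: comparison of slopes.* Let $\phi^\pm$ be stationary systems of length $L_1$ with the same noise and reservoir values $\pm3\Lambda M$. Lemma 6.1(b) gives $\pm\phi^\pm_{t,x}\in[2M,4\Lambda^2M]$.

Put $\psi=\phi^+-\phi$, which is initially nonnegative, and $w_y=u_y^+-u_y$. With coefficients as in (9.1),

$$N^{-2}\dot\psi_x=w_{x+1}-2w_x+w_{x-1}+\varepsilon\sum_y(\pi_{xy}-\pi_{x-1,y})w_y\qquad(1\le x\le L_1).$$

Inside $[1,L_1]$ we have $w_y=c_y\psi_y$. At the exterior sites that occur, $w_y\in[2M,4\Lambda M]$.

Adjoin two constant coordinates $\psi_0=\psi_{L_1+1}=M$. Write each exterior $w_y$ as $w_y/M$ times the nearer of them. The resulting linear system satisfies Lemma 9.1 up to time $\vartheta$, with vanishing endpoint rows.

Write its $k$-th unit-step propagator as $\mathsf P_k=\mathsf P_k^++\mathsf E_k$, where $\mathsf E_k$ holds the entries at distance more than $n$ from the diagonal. Let $\psi^{(k)}$ be the value of $\psi$ at time $kN^{-2}$. Define $\omega^{(0)}=\psi^{(0)}$ and $\omega^{(k+1)}=\mathsf P_k^+\omega^{(k)}$. Then $\omega^{(k)}\ge0$. The difference $d=\omega-\psi$ vanishes at both endpoints and satisfies

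$$d^{(k+1)}=\mathsf P_kd^{(k)}-\mathsf E_k\omega^{(k)}.$$

A vector vanishing at both endpoints is, on $[1,L_1]$, the discrete gradient of a vector on $[0,L_1]$ whose norm is at most $L_1$ times larger. Its evolution is the gradient of the homogeneous equation (9.1) with the same coefficients. By (9.2), products of the $\mathsf P_k$ have norm at most $4L_1$ on such vectors. Therefore

$$\|d^{(k)}\|_\infty\lesssim N^{2+7-100}\max_{i<k}\big(\|\psi^{(i)}\|_\infty+\|d^{(i)}\|_\infty\big),$$

and induction gives $\|d^{(k)}\|_\infty\le1$.

Thus $\phi\le\phi^++1$ at all times $kN^{-2}\le\vartheta$. Symmetrically, $\phi\ge\phi^--1$. Between these times, $\|\psi\|_\infty$ grows by a factor depending only on $\Lambda$. So $|\phi_{t,x}|\le C(\Lambda)M$ for $t\le\vartheta$ and $x\le L_1$. Choosing $C_*=2C(\Lambda)$ shows that $\vartheta=T$. ∎

*Proof of Proposition 2.6.* Fix a smooth $\varrho$ with compact support in $(0,2)$, $|\varrho|\le1$ and $\varrho(1)=1$. Put

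$$M=(N/\log N)^{1/2},\qquad\psi_x^0=(-1)^x\varrho(x/N),\qquad\phi_0=M\psi^0,\qquad j_0(0)=0.$$

Alternating summation gives $\|j_0\|_\infty\lesssim\varepsilon M\to0$.

Let $t_*=N^{-3/2}M^{-3}$ and $\psi_s=\phi_{t_*s}/M$. While $\|\psi\|_\infty\le2$,

$$d\psi_x=\beta_4\Big(\prod_{i=1}^4\psi_{x+i}-\prod_{i=1}^4\psi_{x-i}\Big)ds+O(M^{-1}+N^2t_*)\,ds+d\mathcal M_x.$$

W.h.p. the Brownian terms $\mathcal M_x$ are at most $N^{-1/2}$ for all $x$ and $s\le\log N$. At $\psi^0$ the leading drift is $O(N^{-1})$. Gronwall's inequality gives $\|\psi_s-\psi^0\|_\infty\le N^{-1/3}e^{Cs}\le N^{-1/4}$ for $s\le c\log N$, with $c$ small.

During this time $F_N=5\beta_4M^4(1+o(1))$ at the site $x=N$, and the other terms in (2.1) contribute $o(1)$. With $t_N=ct_*\log N$ we get

$$j_{t_N}(1)=5c\beta_4\,\varepsilon M\log N\,(1+o(1))=5c\beta_4\sqrt{\log N}\,(1+o(1)).\qquad∎$$

## Appendix A. Auxiliary estimates and properties

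### A.1. Heat kernel and SHE estimates

We use the following standard facts; see [CS18] and [P19, Sections 4 and 6]. For every $A\in\mathbb R$, and measurable data of at most exponential growth, (1.1) has a unique mild solution. It is linear in the data, preserves nonnegativity, and satisfies $\mathcal P_{r,t}\mathcal P_{s,r}=\mathcal P_{s,t}$. If the data are exponential densities whose rates tend to infinity, the solutions converge in probability, locally uniformly for $t>0$, to the solution started from $\delta_0$.

With $\Gamma_t$ the Gaussian kernel of $\alpha\partial_X^2$,

$$p_t(X,Y)=\Gamma_t(X-Y)+\Gamma_t(X+Y)-2A\int_0^\infty e^{-Aw}\Gamma_t(X+Y+w)\,dw.$$

Let $K\ge1$ and $|A|\le K$. This formula gives, for $k\le3$,

$$|\partial_Y^kp_t(X,Y)|\lesssim t^{-(k+1)/2}e^{CK^2t-(X-Y)^2/(Ct)},\tag{A.1}$$

and $|\int p_t(X,Y)dY-1|\lesssim K\sqrt t$ when $K^2t\le1$.

Let $g$ be $K$-Lipschitz and $|z|\le e^g$. Put $\mathcal I_t=\mathcal P_{s,t}z-p_{t-s}z$. For $p\ge2$, $s\le t'\le t$ and $|X-X'|\le1/K$,

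$$\|\mathcal P_{s,t}z(X)\|_p\lesssim_pe^{g(X)+C_pK^2(t-s)},\tag{A.2}$$

$$\|\mathcal I_t(X)-\mathcal I_{t'}(X')\|_p\lesssim_pe^{g(X)+C_pK^2(t-s)}\big(|t-t'|^{1/4}+|X-X'|^{1/2}\big).\tag{A.3}$$

For $K=1$ these are the usual estimates from the mild equation, the Burkholder–Davis–Gundy inequality and Gronwall's lemma. The general case follows by rescaling $(t,X)\mapsto(K^2t,KX)$, which multiplies the noise by $K^{-1/2}$.

**Lemma A.1.** *Fix $\sigma\in(0,1)$. Let $1\le K\le N$, $|A|\le K$ and $s\le T$, and let $g$ be $K$-Lipschitz. With probability $1-O(N^{-n})$ for every $n$, the following hold for $t\in[s,T]$.*

*(i) $\mathcal P_{s,t}e^g(X)\le(1+X)e^{g(X)+K^2N^\sigma}$ for all $X\ge0$.*

*(ii) $\frac12\le e^{-g(X)}\mathcal P_{s,t}e^g(X)\le2$ for $t-s\le K^{-2}N^{-\sigma}$ and $X\le N^3$.*

*(iii) $\mathcal P_{s,t}e^g(X)\ge e^{g(X)-K^2N^\sigma}$ for $X\le N^2$.*

*Proof.* For (i), use (A.1)–(A.3) and Kolmogorov's criterion on boxes of size $K^{-2}\times K^{-1}$. Then apply Markov's inequality. The factor $1+X$ makes the union bound summable.

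For (ii), the deterministic part is $e^g(1+O(N^{-\sigma/2}))$. By (A.3), the supremum of $e^{-g}|\mathcal I|$ on each box has $L^p$ norm $O(N^{-\sigma/4})$. Take $p$ large. This argument, and hence (ii), also works with $2K$ in place of $K$.

For (iii), use steps of length $(2K)^{-2}N^{-\sigma/2}$, and put $X_k=N^3-3k$. We have $e^g\mathbf 1_{X>X_k}\le e^{g+K(X-X_k)}$. Applying (ii) to the two Lipschitz exponents shows that, throughout the $k$-th step, the solution started from $e^g\mathbf 1_{X\le X_k}$ is at least

$$\big(\tfrac12-2e^{-3K}\big)e^g\ge\tfrac14e^g\quad\text{on }[0,X_{k+1}].$$

Iterate over the $O(K^2N^{\sigma/2})$ steps. ∎

### A.2. Generators and invariant measures

Let $H=\sum_{x=1}^L(U(\phi_x)-\upsilon\phi_x)$, so that $\mu\propto e^{-H}\prod_xdj_x$. Then $\partial_{j_z}H=\varepsilon^{-1}(u_z-u_{z+1})$ for $0\le z\le L$, and

$$\mathcal L=N\sum_z\big(\partial_{j_z}^2-(\partial_{j_z}H)\partial_{j_z}\big)+N\sum_zF_z\partial_{j_z}.$$

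The first part is symmetric in $L^2(\mu)$. For the second, note that

$$F_x-F_{x-1}=\sum_d\bar\beta_d\Big(\prod_{i=1}^du_{x+i}-\prod_{i=1}^du_{x-i}\Big).$$

This does not depend on $\phi_x$, so $\sum_z\partial_{j_z}F_z=0$. Moreover

$$\varepsilon\sum_zF_z\partial_{j_z}H=\sum_{x\in\mathbb Z}(u_x-\upsilon)(F_x-F_{x-1})=0,$$

because the sum telescopes and $u_x=\upsilon$ outside $[1,L]$. Hence the second part is antisymmetric.

It follows that $\mathcal LH$ is bounded above. So finite systems do not explode, and $\mathbb P^\upsilon$ is invariant.

Finally, fix $N$ and couple the stationary systems of lengths $L$ and $L+1$ through their data and noise. By Lemma 6.1(b), outside an event of probability $O_N(L^{-10})$, their drifts have Lipschitz constant $O_N((\log L)^C)$ along the solutions. Iterate the integral equation for their difference $k=\lfloor L/(3D)\rfloor$ times. At sites $x\le L/2$ the difference is at most $(C_N(\log L)^C)^{k+1}/k!$.

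By Borel–Cantelli, the systems converge almost surely as $L\to\infty$, and the limit solves (2.1) on the half-line. By Fubini's theorem, the same holds for any initial law absolutely continuous with respect to $\mathbb P^\upsilon$. It also holds for Lebesgue-almost every value of the first $N^3$ slopes in Theorem 2.2.
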